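\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exem}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pf}{\noindent{\bf Proof}: }

\begin{document}
\title{\bf Alexandrov Theorem for complete $H_r$-hypersurfaces and height estimates in $\hyp^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete connected hypersurface immersed in $\hyp^n\times\R$, with constant Gauss--Kronecker curvature $H_n>0$ and one elliptic point, is a rotational sphere. For every $r$, we show that compactness can be replaced in the Alexandrov Theorem for $H_r$-hypersurfaces by a condition at infinity. We also study compact $H_r$-graphs with boundary in a slice. For $r\le2$, and for $r=n=3$, the rotational hemisphere is the tallest one. For $r=n$, a height estimate independent of the domain exists if and only if $n\le6$.
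\end{abstract}

\section*{Introduction}

An $H_r$-hypersurface is a hypersurface whose normalized $r$-mean curvature is constant. In \cite{E-SE}, M. F. Elbert and R. Sa Earp constructed a rotational $H_r$-sphere $\Q_r\subset\hyp^n\times\R$ for each $H_r>\frac{n-r}{n}$. They proved an Alexandrov Theorem: these are the only compact connected embedded $H_r$-hypersurfaces. They asked whether, for $r=n$, ``compact embedded'' can be weakened to ``complete immersed''. For $n=2$ this is a theorem of J. M. Espinar, J. A. G\'alvez and H. Rosenberg \cite{E-G-R}.

In the compact case, embeddedness is now well understood. After the solution of Yau's problem on immersed hypersurfaces of constant scalar curvature (see \cite{Y-Z}), H. Alencar and M. Batista \cite{A-B} showed that closed hypersurfaces of $\hyp^n\times\R$ with positive first Newton tensor bound immersed domains, and applied this to higher order mean curvatures. Without compactness, the closest result we know for $n\ge3$ is due to R. F. de Lima, F. Manfio and J. P. dos Santos \cite{L-M-S}. They prove that a complete strictly convex $H_r$-hypersurface is a rotational sphere if its height function has a critical point and its least principal curvature is bounded away from zero.

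Our main result, Theorem \ref{main}, needs neither of these two hypotheses when $r=n$: {\it a complete connected immersed hypersurface with constant $H_n>0$ and one elliptic point is a rotational sphere.} The same holds if, in place of the elliptic point, we assume that the second fundamental form is bounded.

For arbitrary $r$ we prove that {\it a connected properly embedded $H_r$-hypersurface with at most a simple end is a rotational sphere} (Theorem \ref{alex}). It follows that a complete strictly convex $H_r$-hypersurface is either a rotational sphere or a vertical graph (Corollary \ref{dich}).

The proofs in \cite{E-G-R} and \cite{L-M-S} rely on height estimates. A second question of \cite{E-SE} is whether a compact $H_r$-graph with boundary in a slice is at most half as tall as $\Q_r$. This is known for $r=1$, $n=2$ \cite{A-E-G}. In higher dimensions there are estimates for large values of the curvature \cite{C-R}, and the lack of one near the critical value is pointed out in \cite{M-N}. We show that the answer depends on $r$ and $n$.
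\begin{itemize}
\item For $r\le2$ and all $n$, and for $r=n=3$, it is affirmative on the whole range $H_r>\frac{n-r}{n}$, with equality only for the hemisphere (Theorem \ref{sharp}).
\item For $r=n\le6$, the height is bounded in terms of $n$ and $H_n$ (Theorem \ref{six}).
\item For $r=n\ge7$ and any $H_n>0$, every positive height occurs (Theorem \ref{tall}).
\end{itemize}
In particular, Theorem \ref{main} cannot be derived from such an estimate in all dimensions.

One case of the first question is not settled here: an everywhere indefinite second fundamental form with incomplete third fundamental form. The equation is then nowhere elliptic, and the problem resembles Hilbert's theorem more than Alexandrov's.

Section 2 contains the construction of tall graphs and Section 3 the height estimates. The uniqueness results of Section 4 depend only on Section 1, Lemma \ref{spindle} and the Appendix.

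\section{Preliminaries}

Hypersurfaces are smooth and oriented, and $n\ge2$. Let $\pi:\hyp^n\times\R\to\hyp^n$ be the projection and $t$ the coordinate of $\R$. We write $N$ for the unit normal, $A=-\bar\nabla N$ for the shape operator, $k_i$ and $e_i$ for the principal curvatures and directions, and $S_r=\binom nrH_r$ for the $r$-th elementary symmetric function of the $k_i$. A point is {\it elliptic} if $A$ is definite there, and we then choose $N$ so that $A>0$ there. {\it Strictly convex} means $A>0$ everywhere. A smooth function is strictly convex if its Hessian is positive definite.

The G\aa rding cone $\Gamma_r$ is the component of $\{S_r>0\}$ containing the identity. It is convex and contains every $A\ge0$ with $S_r>0$. On it, $S_1>0$ and $F_i:=\partial S_r/\partial k_i>0$. Thus a connected hypersurface with $H_r>0$ everywhere and $A\ge0$ at one point has $A\in\Gamma_r$ everywhere. We call it {\it admissible}. For $r=n$ this means strictly convex.

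\medskip
\noindent{\bf Maximum Principle} (see \cite{F-S}). {\it Let two admissible hypersurfaces with the same constant $H_r$ be tangent, with the same normal, at an interior point or at a point of a common boundary. If one lies on one side of the other, they coincide near that point.}
\medskip

Let $h$ be the restriction of $t$, and write $\partial_t=T+\nu N$ with $T$ tangent. Set $Lf=\sum_iF_i\nabla^2f(e_i,e_i)$. Then
\begin{equation}\label{basic}
\nabla h=T,\qquad\nabla^2h=\nu A,\qquad\nabla\nu=-AT.
\end{equation}
If $H_r$ is constant, the variation formula for $S_r$ (see \cite{E}), applied to vertical translations, gives
\begin{equation}\label{jacobi}
L\nu=-\nu\sum_iF_i\left(k_i^2-|T|^2+\langle T,e_i\rangle^2\right).
\end{equation}
The graph of a function $u$, with the upward normal, has $H_n=K$ if and only if
\begin{equation}\label{MA}
\det\nabla^2u=K(1+|\nabla u|^2)^{(n+2)/2}.
\end{equation}

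We recall the sphere $\Q_r$ from \cite[Section 5]{E-SE}. Let $\rho_0$ be its horizontal radius and $h_0$ half of its total height. Its lower half is a radial graph $t=\lambda(\rho)$, with $\lambda:[0,\rho_0]\to[-h_0,0]$. Put $\tau=|T|=\dot\lambda(1+\dot\lambda^2)^{-1/2}$. The principal curvatures are $a=\tau\coth\rho$, with multiplicity $n-1$, and $b=\dot\tau$, in the direction of $T$. They satisfy $nH_r=(n-r)a^r+ra^{r-1}b$, and
$$\tau^r=\frac{nH_rI(\rho)}{\sinh^{n-r}\rho},\qquad I(\rho)=\int_0^\rho\frac{\sinh^{n-1}s}{\cosh^{r-1}s}\,ds.$$
Differentiation shows that $(n-r)I<\sinh^n\rho/\cosh^r\rho\le nI$ for $\rho>0$. Hence $(n-r)a^r<nH_r\le na^r$, that is,
\begin{equation}\label{ab}
0<b\le a.
\end{equation}
Since $b$ is a smooth even function of $\tau$, it is a smooth function $b(\nu)$ of $\nu\in[0,1]$. It depends continuously on $H_r$, and $b(1)=H_r^{1/r}$. By (\ref{basic}), on the lower hemisphere
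\begin{equation}\label{phi}
h+\phi(\nu)=0,\quad\mbox{where}\quad\phi(\nu)=\int_0^\nu\frac{ds}{b(s)}.
\end{equation}
In particular $h_0=\phi(1)$.

In $\hyp^n$ or $\hyp^n\times\R$, a connected open set whose boundary is smooth and strictly convex for the inner normal is convex. Indeed, a segment in its closure cannot touch the boundary at an interior point of the segment. So the pairs of points joined by a segment inside the set form an open and closed family.

By an {\it $H_r$-cap} we mean a graph with constant $H_r>0$ of a function $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$, where $\Omega\subset\hyp^n$ is a bounded domain and $u|_{\partial\Omega}=0$. After a reflection, $u$ has a negative minimum. The graph is then admissible for the upward normal, and $u<0$ in $\Omega$ because $S_1>0$. Its {\it height} is $-\min u$. If $r=n$, all critical points of $u$ are nondegenerate minima. By Morse theory there is only one, and the sublevel sets are connected. Hence they are convex, and so is $\Omega$.

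\section{Examples of $H_n$-graphs of arbitrary height, $n\ge7$}

\begin{thm}\label{tall}
Let $n\ge7$, $K>0$ and $D>0$. There is an $H_n$-cap, smooth up to its boundary, with $H_n=K$ and height $D$.
\end{thm}

The domain will be a large piece of a thin tube around a slightly bent hyperbolic plane. Thinness provides a barrier at the boundary, and bending forces the solution to be deep. We use the following case of a theorem of B. Guan.

\medskip
\noindent{\bf \cite[Section 5]{G}} {\it Let $\Omega$ be a smooth relatively compact domain in a Riemannian manifold, and let $\psi(x,p)>0$ be smooth, with $\psi^{1/n}$ convex in $p$. If the problem $\det\nabla^2u=\psi(x,\nabla u)$, $u|_{\partial\Omega}=0$, has a strictly convex subsolution in $C^\infty(\bar\Omega)$ vanishing on $\partial\Omega$, then it has a strictly convex solution in $C^\infty(\bar\Omega)$.}
\medskip

\noindent{\bf Proof of Theorem \ref{tall}}: Since $2n-4>n+2$, we can fix $z\in(0,1)$ so small that, with $R=10D/z$,
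\begin{equation}\label{choice}
\tfrac1{16}(2D)^nz^{4-2n}>K(1+R^2)^{(n+2)/2}.
\end{equation}

\noindent{\it Step 1: the domains.} We use the hyperboloid model
$$\hyp^n=\{(V,x,y)\in\R\times\R^2\times\R^{n-2}\;|\;V=\sqrt{1+|x|^2+|y|^2}\},$$
with metric $g$ and origin $o=(1,0,0)$. If $l,l'$ are the linear functions dual to vectors $\alpha,\alpha'$ of Minkowski space, then $\nabla^2l=lg$ and $\langle\nabla l,\nabla l'\rangle=\langle\alpha,\alpha'\rangle+ll'$.

Take pairwise nonparallel unit vectors $\omega_1,\dots,\omega_{n-2}\in\R^2$, and a smooth function $\chi(s)$ equal to $s^+=\max(s,0)$ outside $[0,1]$. Set
$$l_j=\langle\omega_j,x\rangle,\qquad w_j=y_j-\varepsilon\chi(l_j).$$
The functions $\chi''$ and $s\chi'-\chi$ vanish outside $[0,1]$. Therefore, uniformly on $\{|w|\le1\}$,
$$\nabla^2w_j=w_jg+O(\varepsilon),\qquad\langle\nabla w_i,\nabla w_j\rangle=\delta_{ij}+w_iw_j+O(\varepsilon).$$
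For $0\le\delta<z^2$ put $f_\delta=|w|^2+\delta V$ and $\Omega_\delta=\{f_\delta<z^2\}$. We fix $\varepsilon>0$ so small that $n\varepsilon\sup|\chi(s)-s^+|<z$ and that, on $\bar\Omega_0$, the Gram matrix of the $\nabla w_j$ has eigenvalues in $[1/2,4]$ and
$$\nabla^2f_\delta\ge2\sum_jdw_j^2+(f_\delta-z^2/4)g.$$
On the collar $C_\delta=\{z^2/2\le f_\delta\le z^2\}$ we then have
\begin{equation}\label{collar}
\nabla^2f_\delta>0,\qquad\det\nabla^2f_\delta\ge z^4/16,\qquad|\nabla f_\delta|\le5z.
\end{equation}
Since $(x,w)$ is a global coordinate system, $\Omega_0$ is connected, and so it is convex. The function $\max(f_\delta,z^2/2)$ is convex on it. Hence, for $\delta>0$, $z^2$ is a regular value of $f_\delta$, and the $\Omega_\delta$ form a smooth family of bounded convex domains. They shrink to $o$ as $\delta\to z^2$ and exhaust $\Omega_0$ as $\delta\to0$.

\medskip
\noindent{\it Step 2: a truncated equation.} Choose a smooth even convex function $\eta$, equal to $K^{1/n}(1+s^2)^{(n+2)/(2n)}$ for $|s|\le R$, with $\eta(s)\le C(1+|s|)$. For $\delta>0$ consider
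\begin{equation}\label{trunc}
\det\nabla^2u=\eta(|\nabla u|)^n\ \mbox{ in }\Omega_\delta,\qquad u=0\ \mbox{ on }\partial\Omega_\delta.
\end{equation}
A regularized maximum of $f_\delta-z^2$ and $\delta V/4-z^2/2$ is a smooth function $f$ with $f|_{\partial\Omega_\delta}=0$ and $\nabla^2f\ge\kappa g$ on $\bar\Omega_\delta$, for some $\kappa>0$. The function $\underline u=B(e^{\mu f}-1)$ satisfies
$$(\det\nabla^2\underline u)^{1/n}\ge B\mu e^{\mu f}\left(\kappa^n+\mu\kappa^{n-1}|\nabla f|^2\right)^{1/n}.$$
For large $\mu$ the right side is at least $2C|\nabla\underline u|$, and for large $B$ it also exceeds $2C$. So $\underline u$ is a subsolution, and (\ref{trunc}) has a strictly convex solution $u_\delta\in C^\infty(\bar\Omega_\delta)$.

The linearized equation has no term of order zero, so the comparison principle holds. Thus $u_\delta$ is unique and decreases as the domain grows. By the implicit function theorem, $m(\delta)=-\min u_\delta$ is continuous. For fixed $\delta_0\in(0,\delta)$, comparison bounds $m(\delta)$ by the oscillation of $u_{\delta_0}$ on $\Omega_\delta$. Hence $m(\delta)\to0$ as $\delta\to z^2$.

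\medskip
\noindent{\it Step 3: $m$ is unbounded.} Otherwise, as $\delta\to0$, the $u_\delta$ decrease to a bounded convex function $u$ on $\Omega_0$. By the arithmetic-geometric mean inequality, $\Delta u\ge nK^{1/n}$ in the sense of distributions.

The cone $\{y_j=\varepsilon l_j^+(x)\mbox{ for all }j\}$ lies in $\Omega_0$. It consists of geodesic rays from $o$, whose ideal endpoints are represented by the null vectors
$$\left(\sqrt{|x|^2+\varepsilon^2|l^+(x)|^2},\;x,\;\varepsilon l^+(x)\right),\qquad x\ne0.$$
These vectors span $\R^{n+1}$. Indeed, consider a linear relation among their components. Only $l_j^+$ fails to be $C^1$ along $\{l_j=0\}\setminus\{0\}$, so its coefficient is zero. Comparing $x$ and $-x$ then shows that the other coefficients vanish too.

So, in the Klein model, $n+1$ of these endpoints are the vertices of a simplex with an interior point $p$. The rays from $p$ to the vertices lie in $\Omega_0$. On each of them $u$ is convex and bounded, hence at most $u(p)$. Therefore $u\le u(p)$ on their convex hull, which is a neighborhood of $p$. A convex function is constant near a local maximum, and this contradicts $\Delta u\ge nK^{1/n}$.

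\medskip
\noindent{\it Step 4: removing the truncation.} By Steps 2 and 3 there is $\delta$ with $m(\delta)=D$. Let $v=2D(f_\delta/z^2-1)$. Then $v\le u_\delta$ on $\partial C_\delta$. In $C_\delta$, (\ref{choice}) and (\ref{collar}) give
$$|\nabla v|\le R,\qquad\nabla^2v>0,\qquad\det\nabla^2v>\eta(|\nabla v|)^n.$$
Thus $u_\delta-v$ has no interior minimum, and $v\le u_\delta\le0$ in $C_\delta$. It follows that $|\nabla u_\delta|\le R$ on $\partial\Omega_\delta$. Since $\nabla^2u_\delta>0$, $|\nabla u_\delta|$ has no positive interior maximum, so $|\nabla u_\delta|\le R$ everywhere. Hence $u_\delta$ solves (\ref{MA}). \qed

\section{Barriers and height estimates}

The graphs just constructed are very thin. The next lemma shows that this is unavoidable.

\begin{lem}\label{spindle}
Let $u$ be a strictly convex solution of {\rm(\ref{MA})} on an open set $\Omega$, and let $\ell>0$ be such that $\{u\le c\}$ is closed in $\hyp^n$ for all $c<\ell$. If $u<0$ on a closed ball of radius $\alpha$ contained in $\Omega$, then
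$$K\ell^2\le8\rho_0\coth^{n-1}\alpha,$$
where $\rho_0$ is the radius of the sphere $\Q_n$ with $H_n=K$.
\end{lem}

\pf First, $\Omega$ contains no closed ball of radius $\rho_0$. Otherwise we lower $\Q_n$ until it touches the graph. By the Maximum Principle the graph contains the lower hemisphere, which is impossible since $\nabla u$ is bounded on the ball.

Let $U=\{(x,t)\;|\;x\in\Omega,\ t>u(x)\}$. The points of $\partial U$ with $t<\ell$ lie on the graph. Let $x_0$ be the center of the given ball, and set
$$Z_s=\{(x,t)\;|\;0\le t\le\ell,\ \ d(x,x_0)\le\alpha+st(\ell-t)/\ell^2\}.$$
Then $Z_0\subset U$ and $Z_{4\rho_0}\not\subset U$. For the first $s$ with $Z_s\not\subset U$, the boundary of $Z_s$ touches the graph from inside $U$ at a point with $0<t<\ell$. There, $n-1$ principal curvatures of $\partial Z_s$ are at most $\coth\alpha$, and the last one is at most $2s/\ell^2$. Their product is at least $K$. \qed

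\medskip
For the sharp estimate we study a function of $h$ and $\nu$, as in \cite{A-E-G} and \cite{C-R}. We choose one that vanishes on a rotational hemisphere.

\begin{thm}\label{sharp}
Suppose that $r\le2$ or $r=n=3$. An $H_r$-cap with $H_r>\frac{n-r}{n}$ has height at most $h_0$. Equality holds only for a hemisphere of $\Q_r$.
\end{thm}

\pf Fix $H'\in(\frac{n-r}{n},H_r)$. For the moment, let $a$, $b$ and $\phi$ refer to the sphere with $r$-mean curvature $H'$. We claim that $\Phi=h+\phi(\nu)\ge0$ on the cap. If not, since $\Phi\ge h$, the function $\Phi$ has an interior minimum. We compute at that point.

If $T=0$, then (\ref{basic}) gives $0\le\nabla^2\Phi=A-A^2/b(1)$. So $0\le k_i\le(H')^{1/r}$ for all $i$, contradicting $H_r>H'$.

Hence $\tau=|T|>0$, and $\nabla\Phi=0$ gives $AT=bT$. Take $e_n=T/\tau$, so that $k_n=b$. By (\ref{basic}) and (\ref{jacobi}),
$$\frac{L\Phi}{F_n}=-\frac\nu b\,\Psi-b'(\nu)\tau^2,\qquad\Psi=\frac1{F_n}\sum_{i<n}F_i\,(k_i^2-bk_i-\tau^2).$$
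When $k_1=\dots=k_{n-1}=x>0$, the value of $\Psi$ is
$$\psi(x)=(n-r)(x^2-bx-\tau^2)+(r-1)b\,(x-b-\tau^2/x),$$
which is strictly increasing for $x\ge b$. On the sphere, $\Phi\equiv0$ by (\ref{phi}). The same computation at a point of the sphere with the same $\nu$ gives $b'(\nu)\tau^2=-\nu\psi(a)/b$. Thus $L\Phi\ge0$ means $\Psi\le\psi(a)$.

Define $\bar a>0$ by $S_r(\bar a,\dots,\bar a,b)=\binom nrH_r$. Then $\bar a>a\ge b$ by (\ref{ab}). We reach a contradiction once we prove
\begin{equation}\label{alg}
\Psi\ge\psi(\bar a).
\end{equation}
Let $m=n-1$ and let $s_j$ be the $j$-th elementary symmetric function of $k_1,\dots,k_m$. If $m=1$, then $k_1=\bar a$ and there is nothing to prove. Assume $m\ge2$.

\medskip
\noindent{\it Case $r=1$.} Here $s_1=m\bar a$, and (\ref{alg}) is the inequality $\sum_{i<n}k_i^2\ge m\bar a^2$.

\medskip
\noindent{\it Case $r=2$.} Here $F_n=s_1>0$, $F_i=s_1+b-k_i$ and $S_2=s_2+bs_1$. Put $q=s_2/s_1=S_2/s_1-b$. Expanding $\Psi$, and then using Newton's inequality $3s_1s_3\le\frac{2(m-2)}{m-1}s_2^2$, we find
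\begin{align*}
\Psi&=S_2-\frac{3s_3}{s_1}-4bq-b^2-\tau^2\Big(m-1+\frac{mb}{s_1}\Big)\\
&\ge S_2-\Big(\frac{2(m-2)}{m-1}q^2+4bq\Big)-b^2-\tau^2\Big(m-1+\frac{mb}{s_1}\Big).
\end{align*}
The first bracket in the last line is increasing in $q$ for $q>-b$. So, for fixed $S_2$, the last line is an increasing function of $s_1$, and it equals $\psi(\bar a)$ when $s_1=m\bar a$. Finally, $s_2\le\frac{m-1}{2m}s_1^2$ gives $s_1\ge m\bar a$.

\medskip
\noindent{\it Case $r=n=3$.} Here $k_1,k_2>0$, $k_1k_2=\bar a^2$ and
$$\Psi=b(k_1+k_2)(1-\tau^2/\bar a^2)-2b^2.$$
Since $\bar a>a=\tau\coth\rho>\tau$ and $k_1+k_2\ge2\bar a$, we obtain (\ref{alg}).

\medskip
The claim is proved. Letting $H'\to H_r$ we get $u+\phi(\nu)\ge0$, now for the function $\phi$ of $\Q_r$. In particular $u\ge-h_0$.

Suppose $u(x_0)=-h_0$. The inequality $u+\phi(\nu)\ge0$ says that $|\nabla(\lambda^{-1}\circ u)|\le1$ wherever $u>-h_0$. Integrating along geodesics from $x_0$, we see that $B(x_0,\rho_0)\subset\Omega$ and that $u\le\lambda(d(\cdot,x_0))$ on this ball, with equality at $x_0$. By the Maximum Principle equality holds on the whole ball. Since $u<0$ in $\Omega$, the ball is $\Omega$. \qed

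\medskip
We now show that the dimension in Theorem \ref{tall} is optimal.

\begin{thm}\label{six}
If $n\le6$, the height of an $H_n$-cap with $H_n=K$ is bounded by a constant depending only on $n$ and $K$.
\end{thm}

\pf By Theorem \ref{sharp} we may assume $n\ge3$. All constants below depend only on $n$ and $K$. Add a constant to $u$ so that $\min u=-2$, and let $\ell$ be its boundary value. We may assume $\ell>0$, and we must bound $\ell$.

\medskip
\noindent{\it Claim: $\{u\le0\}$ contains a totally geodesic $2$-disc $\Delta$ of fixed radius.}

We use a singular barrier modeled on Pogorelov's example \cite{P}. Let $\rho$ be the distance to a geodesic $\gamma$ and $v=\rho^{5/4}$. The eigenvalues of $\nabla^2v$ are $\ddot v$, $\dot v\tanh\rho$ and, $n-2$ times, $\dot v\coth\rho$. As $\rho\to0$, their product is of order $\rho^{(8-3n)/4}\to\infty$. So $v$ is a strict subsolution of (\ref{MA}) for $0<\rho\le R_1$, with a constant $R_1\le1$.

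Suppose $\{u\le0\}\subset\{\rho\le R_1\}$. Then $u-v\ge-1$ on $\{u=0\}$, so $u-v$ has an interior minimum in $\{u\le0\}$. Off $\gamma$ this contradicts the subsolution property. On $\gamma$ it contradicts the smoothness of $u$.

So the convex set $\{u\le0\}$ has a point at distance more than $R_1$ from the geodesic through a diameter. The foot of the perpendicular lies on that diameter, whose length exceeds $R_1$. Thus the set contains a right triangle with legs $R_1/2$, which proves the claim.

\medskip
Let $o$ be the center of $\Delta$, whose radius we may take less than $1/2$. Let $z\le1$ be the largest radius of an open ball in $\Omega\cap B(o,1)$. In the Klein model centered at $o$, the Euclidean and hyperbolic metrics are comparable on $B(o,1)$. By the convexity of $u$, the homothety of ratio $1/2$ maps $\Omega\cap B(o,1)$ into the convex set $\Omega'=\{u<\ell/2\}\cap B(o,1/2)$. Thus $\Omega'$ contains $\Delta$, a ball of radius comparable to $z$, and all Euclidean midpoints between the two. It follows that $\Omega'$ contains the closed $cz$-neighborhood of a closed totally geodesic $2$-disc $\Delta'$ of radius $c$, for a constant $c\in(0,1/2)$.

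If $z\ge c/4$, Lemma \ref{spindle} applied to $u-\ell/2$ bounds $\ell$. Suppose $z<c/4$. Let $o'$ be the center of $\Delta'$, let $\rho(x)$ now be the distance to the plane of $\Delta'$, and let $x'$ be the projection of $x$ on that plane. Set
$$\beta(x,t)=1-\frac{d(x',o')^2}{c^2}-\Big(\frac{4t}\ell-3\Big)^2,\qquad Z_s=\{\beta\ge0,\ \rho\le cz+s\beta\}.$$
The set $Z_0\subset\Omega'\times[\ell/2,\ell]$ lies in the open epigraph of $u$. The set $Z_{4z}$ does not, because its projection contains $B(o',2z)\subset B(o,1)$. So, for some $s\le4z$, a level set of $f=\rho-s\beta$ touches the graph from inside the epigraph, at a point where $\beta>0$ and $cz\le\rho\le5z$.

At this point, complete $\nabla\rho$ to an orthonormal basis with $\partial_t$, two eigenvectors of $\nabla^2\rho$ with eigenvalue $\tanh\rho$, and $n-3$ eigenvectors with eigenvalue $\coth\rho$. For each of these $n$ vectors $e$ put $X=e+s\,d\beta(e)\nabla\rho$. Since $\nabla\beta\perp\nabla\rho$, we have $|\nabla f|\ge1$, and the vectors $X$ form a tangent basis with Gram determinant at least $1$. For the three types of vector, $\nabla^2f(X,X)$ is at most $32s/\ell^2$, $Cz$ and $C/z$, respectively. The second fundamental form $\nabla^2f/|\nabla f|$ of the level set dominates that of the graph. Hadamard's determinant inequality gives
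$$K\le C'\,\frac z{\ell^2}\;z^2\;z^{-(n-3)}=\frac{C'z^{6-n}}{\ell^2}\le\frac{C'}{\ell^2}.$$
This bounds $\ell$. \qed

\medskip
\noindent{\bf Question:} Is $h_0$ the best bound for $r=n\in\{4,5,6\}$? What happens for $3\le r<n$?

\section{Alexandrov Theorem for complete hypersurfaces}

We say that a closed set $M\subset\hyp^n\times\R$ has {\it at most a simple end} if there is $\xi\in\partial_\infty\hyp^n$ such that $\pi(p_j)\to\xi$ for every divergent sequence $p_j\in M$ (compare \cite{E-G-R}). Compact sets have this property. It imposes no condition on the topology or the curvature of $M$, and the height may be unbounded.

\begin{thm}\label{alex}
Let $1\le r\le n$. A connected properly embedded $H_r$-hypersurface $M\subset\hyp^n\times\R$ with at most a simple end is a rotational sphere $\Q_r$.
\end{thm}

\pf We use reflections in the way M. do Carmo and H. B. Lawson \cite{C-L} did in hyperbolic space. Take the half-space model $\{(x,y)\;|\;x\in\R^{n-1},\ y>0\}$ with $\xi=\infty$. For $x_0\in\R^{n-1}$ and $\mu>0$, let
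$${\cal H}_\mu=\{|x-x_0|^2+y^2\le\mu^2\}\times\R,$$
and let $\sigma_\mu$ be the reflection in the totally geodesic hyperplane $\partial{\cal H}_\mu$. By hypothesis, $M\cap{\cal H}_\mu$ is compact.

Choose $\mu$ such that $M$ meets the interior of ${\cal H}_\mu$. For small $\varepsilon>0$, the function $\sinh d(\cdot,\partial{\cal H}_\mu)+\varepsilon t^2$ attains its maximum over $M\cap{\cal H}_\mu$ in that interior, where its ambient Hessian is positive definite. This gives an elliptic point. So, suitably oriented, $M$ has $H_r>0$ and is admissible.

The complement of $M$ has two components. Since ${\cal H}_\mu$ has one end, exactly one of them, $U$, meets ${\cal H}_\mu$ in a bounded set. Any two of our half-spaces lie in a third, so $U$ does not depend on $x_0$ or $\mu$. For fixed $x_0$ and small $\mu$, the set $\bar U\cap{\cal H}_\mu$ is empty. We increase $\mu$ as long as
\begin{equation}\label{refl}
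\sigma_\mu(U\cap{\cal H}_\mu)\subset U.
\end{equation}
Suppose that the process stops at a finite $\mu$. Since the reflected part is compact, Alexandrov's argument applies without change. The reflection of $M\cap{\cal H}_\mu$ is tangent to $M$ at an interior or a boundary point, and by the Maximum Principle one of its components lies in $M$. This component and its mirror image form a compact open subset of $M$. Thus $M$ is compact, and it is a rotational sphere by the Alexandrov Theorem of \cite{E-SE}.

It remains to exclude that (\ref{refl}) holds for all $x_0$ and $\mu$. We start as in the method of moving spheres \cite{L-Z}. Let $(x,y,t)\in U$, $y'>y$ and $x'\in\R^{n-1}$. The Euclidean line through $(x,y)$ and $(x',y')$ meets $\{y=0\}$ at some $x_0$, and one of the corresponding $\sigma_\mu$ maps the first point to the second. Hence $(x',y',t)\in U$. Since $U$ is open, it is invariant under all translations in $x$.

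Thus $M=\R^{n-1}\times c$, where $c$ is a connected properly embedded curve in the Euclidean plane with coordinates $s=\ln y$ and $t$. The trace of $U$ in this plane is bounded in each half-plane $\{s\le s_0\}$ and is preserved when $s$ increases. So $c$ is not closed, and $s\to+\infty$ at both of its ends.

Write $N=\tau\partial_s+\nu\partial_t$. The principal curvatures are $\tau$, with multiplicity $n-1$, and $k_n$, where $\tau'=-k_ns'$ along $c$. From $nH_r=(n-r)\tau^r+r\tau^{r-1}k_n$ we get
$$(\tau^r)'=-\big(nH_r-(n-r)\tau^r\big)s'.$$
If $r=n$, then $\tau^n+nH_ns$ is constant, which is impossible since $|\tau|\le1$. If $r<n$, then $nH_r-(n-r)\tau^r=Ce^{(n-r)s}$, and boundedness forces $C=0$. So $\tau$ is constant and $c$ is a straight line. But $s$ cannot tend to $+\infty$ at both ends of a line. \qed

\medskip
Combining this with Proposition \ref{stoker} of the Appendix we obtain the following.

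\begin{coro}\label{dich}
A complete connected strictly convex $H_r$-hypersurface immersed in $\hyp^n\times\R$ is either a rotational sphere or a properly embedded vertical graph over a convex domain.
\end{coro}

For each $r<n$ the second alternative occurs, by the entire graphs with $0<H_r\le\frac{n-r}{n}$ of \cite{E-SE}. For $r=n$ it does not.

\begin{thm}[Alexandrov Theorem for complete immersions]\label{main}
Let $M$ be a complete connected hypersurface immersed in $\hyp^n\times\R$ with constant $H_n>0$. The following are equivalent.
\begin{itemize}
\item[i)] $M$ is embedded as a rotational sphere $\Q_n$.
\item[ii)] $M$ has an elliptic point.
\item[iii)] The third fundamental form $\langle A\,\cdot,A\,\cdot\rangle$ is a complete metric.
\end{itemize}
Condition iii) holds if $A$ is bounded, or more generally if $|A|\le C(1+d)^{1/(n-1)}$, where $d$ is the intrinsic distance to a point.
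\end{thm}

\pf Clearly i) implies iii).

Assume ii). Since $\det A\ne0$, $M$ is strictly convex. If it is not a sphere, then by Corollary \ref{dich} it is, up to reflection, the graph of a strictly convex function $u$ with closed epigraph. After a vertical translation, $u<0$ on some closed ball. Lemma \ref{spindle} then applies for every $\ell>0$, which is absurd. So i) holds.

Assume iii). By (\ref{basic}), the points with $\nu=\pm1$ are nondegenerate critical points of $h$, so they form a closed discrete set. We now work in the metric $\langle A\,\cdot,A\,\cdot\rangle$, in which $d\nu$ has norm $|T|=\sqrt{1-\nu^2}$. Thus $\theta=\arccos\nu$ has unit gradient where $|\nu|<1$. If $\nu(p)>-1$, the descending gradient line of $\theta$ from $p$ has length $\theta(p)$. By completeness it ends at a point $e(p)\in\{\nu=1\}$. The map $e$ is constant near each point of the discrete set $\{\nu=1\}$, and hence it is locally constant by continuity of the flow. Its domain $\{\nu>-1\}$ is connected and dense, because $n\ge2$. So $M$ lies at bounded distance from one point, and it is compact. The point of $M$ farthest from a fixed ambient point is elliptic, so ii) holds.

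Finally, the growth condition gives $|k_i|\ge H_n|A|^{1-n}\ge c/(1+d)$ with $c>0$. Then divergent curves have infinite length for the third fundamental form. \qed

\begin{exem}[{\bf A singular tube, $n\ge3$}]
Smoothness is essential in Theorem \ref{main}. Let $\rho$ be the distance to a geodesic of $\hyp^n$, and define a graph $t=\lambda(\rho)$ by
$$\tau^n=nK\int_0^\rho\tanh^{n-3}s\,ds,\qquad\tau=\dot\lambda(1+\dot\lambda^2)^{-1/2}.$$
Its principal curvatures are $\dot\tau$, $\tau\tanh\rho$ and, $n-2$ times, $\tau\coth\rho$, so $H_n=K$. It becomes vertical at a finite height, where we glue it to its mirror image. The result is a complete noncompact convex hypersurface of class $C^1$. It is smooth and strictly convex except along two horizontal geodesics, where its profile behaves like $\rho^{2-2/n}$.
\end{exem}

\noindent{\bf Question:} For $n\ge3$, is there a complete hypersurface of $\hyp^n\times\R$ with constant $H_n>0$ and indefinite second fundamental form?

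\section{Appendix: complete strictly convex hypersurfaces}

The following Hadamard--Stoker theorem is essentially due to I. S. de Oliveira and P. A. Schweitzer \cite{O-S}. To have it in the exact form used above, we deduce it from this result of \cite{E-G-R}: {\it a complete connected surface immersed in $\hyp^2\times\R$ with positive extrinsic curvature is properly embedded and bounds a convex body.}

\begin{prop}\label{stoker}
Let $X:M\to\hyp^n\times\R$ be a complete connected strictly convex immersion. Then $X$ is a proper embedding onto the boundary of a closed convex set $C$. Either $X(M)$ has at most a simple end or, up to reflection, $C$ is the epigraph of a strictly convex function on a convex domain.
\end{prop}

\pf {\it Plane sections.} A {\it flat} is a plane $\Pi=\gamma\times\R$, with $\gamma$ a complete geodesic of $\hyp^n$. If $E$ is complete and totally geodesic, a point where $X$ is not transversal to $E$ is isolated in $X^{-1}(E)$, by strict convexity. So every component of $X^{-1}(E)$ other than a point is a complete strictly convex hypersurface of $E$. Apply the quoted result in a copy $E\supset\Pi$ of $\hyp^2\times\R$. It shows that each such component of $X^{-1}(\Pi)$ is mapped bijectively onto the boundary of a convex body of $\Pi$. (This boundary is connected, since it contains no line.)

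\medskip
\noindent{\it Embeddedness.} By (\ref{basic}), the set $\{\nu\ne0\}$ is dense. Fix $p$ in it and let $\Lambda$ be the vertical line through $X(p)$. Every flat $\Pi\supset\Lambda$ is transversal to $X$ at $p$. Let $c_\Pi$ be the component of $X^{-1}(\Pi)$ through $p$, and let $Y$ be the union of these curves. By transversality, bounded arcs of $c_\Pi$ starting at $p$ depend smoothly on $\Pi$. This also shows that $Y\setminus X^{-1}(\Lambda)$ is open.

Let $q_j\in c_{\Pi_j}$ with $X(q_j)$ bounded. Passing to a subsequence, we may assume that $\Pi_j\to\Pi$ and that $X(q_j)$ converges. The convex bodies bounded by the $X(c_{\Pi_j})$ converge to the one bounded by $X(c_\Pi)$, because any limit contains this curve and lies in all of its supporting half-planes. So $X(q_j)\to X(q)$ for some $q\in c_\Pi$. By convexity, near $X(q)$ the curve $X(c_{\Pi_j})$ consists only of the image of the arc of $c_{\Pi_j}$ passing near $q$. Since $X$ is injective on $c_{\Pi_j}$, we get $q_j\to q$.

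Thus $Y$ is closed and $X|_Y$ is proper. The set $X^{-1}(\Lambda)$ is discrete, so its complement is connected, and $Y=M$. If $X(q)=X(q')$, choose $p$ so that $X(q)\notin\Lambda$. Then $q$ and $q'$ lie on the same $c_\Pi$, and $q=q'$. So $X$ is a proper embedding. By Section 1, the closure $C$ of the side into which $N$ points is convex.

\medskip
\noindent{\it The ends.} Suppose that $C$ contains a vertical ray, say an upward one. By convexity it contains the upward ray from each of its points. Geodesics tangent to $X(M)$ leave $C$, so $\nu>0$ on $M$, and $C$ is an epigraph as stated.

Suppose now that $C$ contains no vertical ray, and fix $o=(x_0,t_0)\in C$. If $p_j\in C$ diverges, a subsequence of the segments $[o,p_j]$ converges to a ray $s\mapsto(\gamma(s),t_0+\alpha s)$ in $C$, with $\gamma$ of unit speed. Along this subsequence $\pi(p_j)\to\gamma(\infty)$. It suffices to show that all such rays have the same $\gamma(\infty)$.

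Assume that two of them have $\gamma_1(\infty)\ne\gamma_2(\infty)$, and join their points of parameter $s$ by a segment. As $s\to\infty$, its midpoint has bounded projection and height $t_0+(\alpha_1+\alpha_2)s/2$. Since there is no vertical ray, $\alpha_1+\alpha_2=0$. Then the segments subconverge to a complete geodesic in $C$. A flat containing it meets $C$ in a closed convex proper subset that contains a line. The boundary of this subset contains a line, which lies in $X(M)$. This contradicts strict convexity. \qed

\end{document}
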